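\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=false]{hyperref}

\title{A Simple Quartic Kernel for Paw-Free Editing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rrule}{Reduction Rule}

\newcommand{\bigO}[1]{\ensuremath{{\mathcal O}(#1)}}
\newcommand{\hedit}{\textsc{$H$-free-Edge Editing}}
\newcommand{\pawedit}{\textsc{Paw-free-Edge Editing}}

\begin{document}

\maketitle

\begin{abstract}
The paw is a triangle with one pendant edge. Given a graph $G$ and an integer $k$, the \pawedit\ problem is to decide whether at most $k$ edge additions and deletions can leave $G$ without an induced paw. Eiben, Lochet and Saurabh [IPEC 2020] proved that this problem has a kernel with $\bigO{k^6}$ vertices. We give a short proof of their theorem, which also lowers the bound to $\bigO{k^4}$. After three reduction rules, only $\bigO{k^2}$ vertices of a \emph{yes}-instance lie in triangles. The kernel is obtained from these vertices by two rounds of marking neighbors. No packing of paws or modulator is needed.
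\end{abstract}

\section{Introduction}

For a fixed graph $H$, an instance of \hedit\ consists of a graph $G$ and an integer $k$. The goal is to change the adjacency of at most $k$ pairs of vertices so that no induced copy of $H$ remains. All these problems are fixed-parameter tractable~\cite{Cai96}, and they are \textsf{NP}-complete once $H$ has three or more vertices~\cite{AravindSS17}. Polynomial kernels are much less common. Assuming $\textsf{coNP}\not\subseteq\textsf{NP/poly}$, Kratsch and Wahlstr\"om~\cite{KratschW13} found the first graph $H$ for which there is none, and large families of such graphs followed~\cite{CaiCai15,GuillemotHPP13,MarxS22}. On the positive side, polynomial kernels are known when $H$ is the path on four vertices~\cite{GuillemotHPP13} or the diamond~\cite{CaoRSY18}.

The case of the paw was settled by Eiben, Lochet and Saurabh~\cite{ELS}, whose kernel has $\bigO{k^6}$ vertices. Independently, Cao, Ke and Yuan~\cite{CKY} gave kernels for the variants that allow only deletions or only additions. We know of no other proof for editing. Both papers pack paws greedily to get a set $S$ of $\bigO{k}$ vertices, and then study how each kind of component of $G-S$ attaches to $S$. In this paper we avoid that analysis and obtain a smaller kernel for editing (see Table~\ref{table:results}).

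\begin{table}[ht]
\centering
\begin{tabular}{l|ccc}
\hline
 & deletion & addition & editing \\
\hline
Eiben, Lochet and Saurabh~\cite{ELS} & $\bigO{k^3}$ & $\bigO{k^3}$ & $\bigO{k^6}$ \\
Cao, Ke and Yuan~\cite{CKY} & $\bigO{k^4}$ & $38k$ & -- \\
this paper & $\bigO{k^3}$ & $\bigO{k^2}$ & $\bigO{k^4}$ \\
\hline
\end{tabular}
\caption{Numbers of vertices in kernels for paw-free edge modification. Here and below, details of~\cite{ELS} refer to the arXiv version.}\label{table:results}
\end{table}

\subsection{Brief Overview of the Algorithm}

By a theorem of Olariu~\cite{Olariu88}, a component of a paw-free graph that contains a triangle is complete multipartite. Call such components of the edited graph \emph{dense}. We work with the set $T$ of all vertices that lie in a triangle of $G$, and the proof has two steps. First, three reduction rules ensure that $|T|=\bigO{k^2}$ in a \emph{yes}-instance. We prove this by counting in the edited graph, whose structure is known. Second, in a minimum solution every vertex of a dense component has a neighbor in that component which belongs to $T$. It is therefore enough to keep $T$, up to $k+1$ neighbors of each vertex of $T$, and up to $k+1$ neighbors of each of those.

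Several ingredients come from earlier work. Reduction Rule~\ref{rule:twins} combines the replacement arguments behind Rules~1 and~2 of~\cite{ELS}, and Reduction Rule~\ref{rule:edge} is a variant of Rule~3 of that paper. The plan of limiting the reach of dense components by an exchange argument, and then marking neighbors in rounds, is also from~\cite{ELS}. Keeping $k+1$ vertices with a given adjacency pattern and counting the vertices that a solution leaves untouched are standard techniques; see, e.g.,~\cite{CKY,DumasP23}. Cao, Ke and Yuan~\cite{CKY} use, for the addition problem, the observation that a vertex in no triangle needs a new edge to each triangle of its dense component.

What is new is the use of $T$ in place of $S$, together with the exchange argument of Lemma~\ref{lem:exchange}. The first removes the case analysis of the components of $G-S$ and of the triangles meeting $S$. The second replaces the comparison of distance layers around $S$, part by part, with a single inequality.

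\section{Preliminaries}

Graphs are finite and simple, and by a paw in a graph we mean an induced one. We write $N(v)$ for the open neighborhood of $v$ in the input graph $G$, and $T(G)$ for the set of vertices that lie in a triangle of $G$. Vertices with the same open neighborhood are \emph{twins}. The classes of this equivalence relation are the \emph{twin classes}, and each of them is an independent set.

For a set $A$ of pairs of vertices, $G\Delta A$ is the graph obtained from $G$ by changing the adjacency of the pairs in $A$. A pair of $A$ is a \emph{deleted} edge if it is an edge of $G$, and an \emph{added} edge otherwise. The set $A$ is a \emph{solution} of $(G,k)$ if $|A|\le k$ and $G\Delta A$ is paw-free. A vertex is \emph{touched} if it belongs to a pair of $A$, so a solution touches at most $2k$ vertices. If $(G,k)$ has a solution, then by restriction so does $(G',k)$ for every induced subgraph $G'$ of $G$.

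A \emph{kernel} with $f(k)$ vertices is a polynomial-time algorithm that turns $(G,k)$ into an equivalent instance $(G',k')$ with $|V(G')|\le f(k)$ and $k'\le k$. To answer \emph{no} is to output a paw with parameter $0$. A reduction rule is \emph{safe} if it produces an equivalent instance.

We use two outside results. One is that a maximum matching can be found in polynomial time~\cite{Edmonds65}. The other is Olariu's characterization.

\begin{theorem}[\cite{Olariu88}]\label{th:structure}
A connected graph is paw-free exactly when it is triangle-free or complete multipartite.
\end{theorem}

Given a solution $A$, a component of $G\Delta A$ is \emph{dense} if it contains a triangle, and its vertices are then also called dense. We identify a component with its vertex set. By Theorem~\ref{th:structure}, a dense component is complete multipartite with at least three parts.

\section{Reduction Rules}

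The first rule is safe because the paw is connected.

\begin{rrule}\label{rule:component}
Remove any component of $G$ that is paw-free.
\end{rrule}

Let $X$ be a nonempty set of twins, with common neighborhood $N(X)$, and let $Q$ be a set of three vertices outside $X$. A \emph{substitute} for $X$ on $Q$ is a vertex $u\notin X\cup Q$ with $N(u)\cap Q=N(X)\cap Q$.

\begin{rrule}\label{rule:twins}
Let $X$ be a single vertex or a twin class. If $X$ has at least $k+1$ substitutes on every set of three vertices outside $X$, remove $X$.
\end{rrule}

\begin{proof}[Proof of Safeness]
Let $A$ be a solution of $(G-X,k)$, and suppose that $G\Delta A$ has a paw. The vertices of $X$ are still twins in $G\Delta A$, and a paw has no two twins. So this paw consists of one vertex of $X$ and a set $Q$ of three vertices outside $X$. As $|A|\le k$, some substitute $u$ for $X$ on $Q$ is joined to $Q$ by no pair of $A$. Then $Q\cup\{u\}$ is a paw of $(G-X)\Delta A$, a contradiction. The other direction holds by restriction.
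\end{proof}

If a twin class has $k+5$ or more vertices, the rule applies to any one of them. Hence, once the rule no longer applies,
\begin{equation}\label{eq:twins}
\text{every twin class has at most $k+4$ vertices.}
\end{equation}

\begin{rrule}\label{rule:edge}
Suppose that Reduction Rule~\ref{rule:twins} does not apply. If the ends of an edge $xy$ have at least $5k+5$ common neighbors, and there is no matching of size $k+1$ among their common neighbors, delete $xy$ and decrease $k$ by one. Answer \emph{no} if $k$ becomes negative.
\end{rrule}

\begin{proof}[Proof of Safeness]
It suffices to show that every solution $A$ contains $xy$. Take a maximum matching among the common neighbors. At most $2k$ of them are matched and at most $2k$ are touched, so at least $k+5$ are neither, and these are pairwise nonadjacent. If $xy\notin A$, each of them forms a triangle with $xy$ in $G\Delta A$, so they all lie in one part of a dense component. Being untouched, they are twins in $G$, which contradicts~\eqref{eq:twins}.
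\end{proof}

An instance is \emph{reduced} if none of the three rules applies. Each rule can be tested in polynomial time and removes a vertex or an edge. So in polynomial time we either answer \emph{no} or reach a reduced instance.

\section{Bounding the Vertices in Triangles}

We first count the vertices of dense components, and then the remaining vertices of $T(G)$.

\begin{lemma}\label{lem:dense}
For any solution of a reduced instance $(G,k)$, at most $10k(k+4)$ vertices are both dense and untouched.
\end{lemma}

\begin{proof}
Let $C$ be a dense component with $t$ touched vertices. By Reduction Rule~\ref{rule:component}, $t\ge1$. Since at most $2k$ vertices are touched in total, it suffices to show that $C$ has at most $5t(k+4)$ untouched vertices. The untouched vertices of a part are twins in $G$, so each part has at most $k+4$ of them. If every part contains a touched vertex, there are at most $t$ parts and we are done.

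Otherwise, let $P$ be a part with no touched vertex and let $X$ be the twin class containing $P$, so that $N(X)=C\setminus P$. By Reduction Rule~\ref{rule:twins}, there is a set $Q$ of three vertices outside $X$ on which $X$ has at most $k$ substitutes. At most four parts meet $P\cup Q$. An untouched vertex $u$ of any other part is adjacent to $P$, hence not in $X$, and satisfies
\[
N(u)\cap Q=C\cap Q=N(X)\cap Q.
\]
It is therefore a substitute. Thus $C$ has at most $4(k+4)+k\le 5t(k+4)$ untouched vertices.
\end{proof}

\begin{lemma}\label{lem:triangles}
If $(G,k)$ is a reduced \emph{yes}-instance, then $|T(G)|\le 15k^2+46k$.
\end{lemma}

\begin{proof}
Fix a solution $A$, and let $wxy$ be a triangle of $G$ in which $w$ is neither touched nor dense. The edges $wx$ and $wy$ remain in $G\Delta A$, so $xy$ is deleted and $x$ is not dense. A matching of size $k+1$ among the common neighbors of $x$ and $y$ would give $k+1$ edge-disjoint triangles through $x$, and one of them would remain in $G\Delta A$. So there is no such matching, and by Reduction Rule~\ref{rule:edge} the vertices $x$ and $y$ have at most $5k+4$ common neighbors. Each deleted edge thus accounts for at most $5k+4$ such vertices $w$. Adding the touched vertices and those counted in Lemma~\ref{lem:dense}, we get $|T(G)|\le k(5k+4)+2k+10k(k+4)$.
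\end{proof}

\section{Locating the Dense Components}

The next lemma shows that a minimum solution stays close to the triangles of $G$. It holds whether or not the instance is reduced.

\begin{lemma}\label{lem:exchange}
Let $A$ be a solution of $(G,k)$ of minimum size. Then:
\begin{enumerate}
\item[(i)] every added edge lies in a dense component;
\item[(ii)] in $G$, every dense vertex has at most $k$ neighbors outside $T(G)$;
\item[(iii)] in $G$, every dense vertex has a dense neighbor in $T(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be a component of $G\Delta A$, let $a$ be the number of added edges in it, and let $F$ be the graph on $C$ formed by its other edges. Thus $F$ is a subgraph of both $G$ and $G\Delta A$. If $F-D$ is triangle-free for some set $D$ of edges of $F$, then replacing the component by $F-D$ gives a paw-free graph that differs from $G$ in $|A|-a+|D|$ pairs. As $A$ is minimum,
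\begin{equation}\label{eq:exchange}
\text{at least $a$ edges must be removed to make $F$ triangle-free.}
\end{equation}
In particular, if $F$ is triangle-free then $a=0$. This proves (i). It also shows that $F$ has a triangle when $C$ is dense, which we assume from now on.

Let $U=T(F)\subseteq T(G)$ and $W=C\setminus U$. For $w\in W$, let $R_w$ be the set of vertices of $U$ joined to $w$ by an added edge. A triangle of $F$ meets three parts of $C$, so $w$ is adjacent in $G\Delta A$ to at least two of its vertices. In $F$ it is adjacent to at most one of them, because $w\notin U$. Hence $R_w$ meets every triangle of $F$, and in particular $R_w\ne\emptyset$.

For (ii), let $v\in C$ and consider a vertex $w\in N(v)\setminus T(G)$. If $w\notin C$, charge it to the deleted edge $vw$. If $w\in C$, then $w\in W$, and we charge it to an added edge from $w$ to $U$. No pair of $A$ is charged twice, so there are at most $k$ such vertices.

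For (iii), we show that every $v\in C$ is adjacent in $F$ to a vertex of $U$. Suppose that $v$ is not. Then $v\in W$, and $R_v$ contains at least two vertices of every triangle of $F$. Choose $w\in W$ with $|R_w|$ minimum. Every triangle of $F$ has a vertex in $R_w$ and a different vertex in $R_v$. So removing the edges with one end in $R_w$ and the other in $R_v$ makes $F$ triangle-free, and~\eqref{eq:exchange} gives
\[
|R_v|\,|R_w|\;\ge\; a\;\ge\;\sum_{z\in W}|R_z|\;\ge\;|W|\,|R_w|.
\]
Thus $v$ is incident to at least $|W|$ added edges. But it is incident to fewer than $|W|$ edges of $F$, since its neighbors in $F$ lie in $W\setminus\{v\}$. Making $v$ isolated in $G\Delta A$ therefore gives a paw-free graph with fewer edits, a contradiction.
\end{proof}

\section{Main Result}

\begin{theorem}\label{th:editing}
\pawedit\ has a kernel with $\bigO{k^4}$ vertices.
\end{theorem}

\begin{proof}
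Apply the rules until the instance $(G,k)$ is reduced, and let $T=T(G)$. If $|T|>15k^2+46k$, answer \emph{no}; this is correct by Lemma~\ref{lem:triangles}. Otherwise, for each vertex $v$ choose a set $L(v)$ of $k+1$ neighbors of $v$ outside $T$, taking all of them if there are fewer. Set
\[
M_1=T\cup\bigcup_{v\in T}L(v),\qquad M_2=M_1\cup\bigcup_{v\in M_1}L(v),
\]
and output $(G',k)$, where $G'=G[M_2]$. This graph has at most $(k+2)^2(15k^2+46k)$ vertices. It contains every triangle of $G$, so $T(G')=T$.

If $(G,k)$ has a solution, then so does $(G',k)$. Conversely, let $A$ be a minimum solution of $(G',k)$. We apply Lemma~\ref{lem:exchange} to $G'$, so that ``dense'' refers to $G'\Delta A$. If $v\in M_1$ is dense, then $L(v)\subseteq V(G')$, and (ii) gives $|L(v)|\le k$. By the choice of $L(v)$, this means that
\begin{equation}\label{eq:closed}
\text{all neighbors of $v$ in $G$ lie in $T\cup L(v)$.}
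\end{equation}
Applying~\eqref{eq:closed} to the dense vertices of $T$ and using (iii), we see that every dense vertex belongs to $M_1$. Hence~\eqref{eq:closed} holds for every dense vertex, and none of them has a neighbor outside $G'$. The dense components of $G'\Delta A$ are therefore also components of $G\Delta A$.

Now consider a triangle of $G\Delta A$. If it uses an added edge, it lies in one of these components by (i). If not, it is a triangle of $G$, hence of $G'\Delta A$, and again it lies in one of them. So every component of $G\Delta A$ is triangle-free or complete multipartite, and $A$ is a solution of $(G,k)$.
\end{proof}

\section{Smaller Kernels for Deletion and Addition}

The bounds of~\cite{ELS} for the two restricted problems also follow. The safeness proofs of Reduction Rules~\ref{rule:component} and~\ref{rule:twins} only restrict or reuse a solution, so they hold for both problems. When Reduction Rule~\ref{rule:edge} applies, every solution deletes $xy$. That rule is therefore safe for deletion, and for addition we answer \emph{no} instead. Lemmas~\ref{lem:dense} and~\ref{lem:triangles} apply unchanged, since they hold for arbitrary solutions.

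\begin{theorem}
The paw-free deletion problem has a kernel with $\bigO{k^3}$ vertices, and the paw-free addition problem has a kernel with $\bigO{k^2}$ vertices.
\end{theorem}

\begin{proof}
For deletion, run the algorithm of Theorem~\ref{th:editing} but output $G'=G[M_1]$, which has $\bigO{k^3}$ vertices. Let $A$ be a solution of $(G',k)$ that only deletes edges. Every dense vertex lies in a triangle of $G'\Delta A$, and hence in $T$. So for a dense vertex $v$, all edges from $v$ to $L(v)$ are deleted. Thus $|L(v)|\le k$ and~\eqref{eq:closed} holds. As before, the dense components of $G'\Delta A$ are components of $G\Delta A$ and contain all its triangles, so $A$ is a solution of $(G,k)$.

For addition, every component of a reduced instance contains a triangle, so a solution makes every vertex dense. By Lemma~\ref{lem:dense}, we may answer \emph{no} if there are more than $2k+10k(k+4)$ vertices.
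\end{proof}

\section{Conclusion}

We obtained a kernel with $\bigO{k^4}$ vertices for \pawedit\ by bounding the number of vertices in triangles and marking two rounds of neighbors. The vertices of $M_2\setminus M_1$ are never dense in a minimum solution of the kernel. They serve only to record the cost of making their neighbors dense, so a more economical encoding of that cost might give a cubic kernel. It would also be interesting to know whether editing, like addition~\cite{CKY}, has a kernel with a linear number of vertices.

\end{document}
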